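\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\O{{\mathcal O}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\I{{\mathcal I}}
\def\L{{\mathcal L}}
\def\Q{{\mathcal Q}}
\def\P{{\mathbb P}}
\def\m{{\mathfrak m}}
\def\sHom{\mathop{{\mathcal H}om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\cok}{Coker}
\DeclareMathOperator{\Ker}{Ker}

\title{A direct proof of the Nollet--Rao smoothing theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nollet and Rao extended Chang's filtered Bertini theorem on threefolds and fourfolds to maps $\phi:\E\to\F$ for which $\F$ may be singular and global generation may fail along a curve. We give a short proof of one statement that contains both of their results. In place of induction on the filtration, we apply the classical Bertini theorem to the hypersurface $\lambda\phi v=0$ and count linear conditions on $\phi$. The argument does not need projectivity, and it uses no earlier theorem on degeneracy loci.
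\end{abstract}

\maketitle

\section{Introduction}

Many smooth subvarieties of codimension two are constructed as the locus where a general map of sheaves drops rank. Let $X$ be a smooth variety over an algebraically closed field $k$ of characteristic zero, let $\E$ be a vector bundle of rank $r-1\geq 1$, and let $\F$ be a coherent sheaf of rank $r$. We say that $\phi:\E\to\F$ \emph{degenerates smoothly} if there is an exact sequence
\[
0\to\E\stackrel{\phi}{\to}\F\to\I_Y\otimes\L\to 0
\]
in which $\L$ is a line bundle and $Y$ is empty or smooth of pure codimension two. By a theorem of Kleiman \cite{K}, the general map has this property when $\F$ is a vector bundle, $\sHom(\E,\F)$ is globally generated and $\dim X\leq 5$. Chang \cite{C} considered maps that respect locally split filtrations
\[
0=\E_0\subset\E_1\subset\dots\subset\E_n=\E,\qquad 0=\F_0\subset\F_1\subset\dots\subset\F_n=\F .
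\]
Put $\alpha_i=\rk\F_i-\rk\E_i$, and let $\B\subset\sHom(\E,\F)$ be the sheaf of maps taking each $\E_i$ into $\F_i$. For vector bundles in dimension at most four, her theorem shows that it is enough for $\B$ to be globally generated, provided that $\alpha_i\geq 2$ for $0<i<n$.

Singular sheaves $\F$ were treated on $\P^3$ by Hartshorne and Hirschowitz \cite{HH} and by Martin-Deschamps and Perrin \cite{MDP}, and on threefolds and fourfolds by Nollet and Rao \cite{NR}. The \emph{singular scheme} $\sing\F$ is defined by the $(m-r)$-minors of a local presentation of $\F$ with $m$ generators. Following \cite{NR}, we call $\F$ a \emph{CD2 sheaf} if it is torsion free and $\sing\F$ has embedding dimension at most $\dim X-2$ at every point. The first result of Nollet and Rao is the following \cite[Theorems 1.2 and 2.10]{NR}.

\begin{thm}\label{first}
Let $\dim X=3$ or $4$, and let $\F$ be a reflexive CD2 sheaf whose singular scheme is generically reduced along its curve components. Suppose that $\E$ and $\F$ have locally split filtrations with $\alpha_i\geq2$ for $0<i<n$. If a finite dimensional space $V\subset H^0(\B)$ generates $\B$, then the general $\phi\in V$ degenerates smoothly.
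\end{thm}

Their main result allows global generation to fail along a curve, as it does for the Horrocks--Mumford bundle. On $\P^d$, take
\begin{equation}\label{split}
\E=\bigoplus_{t=1}^{r-1}\O(-a_t),\qquad \F=\G\oplus\bigoplus_j\O(-b_j),\qquad \rk\F=r .
\end{equation}
Let $\F^{\leq a}$ be the sum of those $\O(-b_j)$ with $b_j\leq a$, together with $\G$ if $a\geq0$. In the \emph{canonical filtration} of \cite[Definition 3.5]{NR}, the $\F_i$ with $i\geq1$ are the distinct sheaves among $\F^{\leq a_1},\dots,\F^{\leq a_{r-1}},\F$, and $\E_i$ is the sum of those $\O(-a_t)$ with $\F^{\leq a_t}\subset\F_i$.

\begin{thm}\label{second}
Let $d=3$ or $4$, and let $\G$ be a reflexive CD2 sheaf on $\P^d$ whose singular scheme is generically reduced along its curve components. Let $W\subset H^0(\G)$ and $\Q=\cok(W\otimes\O\to\G)$. Assume that $\Q$ is locally generated by one element, that its support misses $\sing\G$, and that outside a finite set it is zero or a line bundle on a smooth curve. If the canonical filtration of \eqref{split} has $\alpha_i\geq2$ for $0<i<n$, then the general $\phi\in\Hom(\E,\F)$ degenerates smoothly.
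\end{thm}

This is \cite[Theorem 3.6 and Remark 3.8]{NR}, with the standing assumptions of \cite[Hypothesis 3.1]{NR} written out and the condition $H^0(\G(-1))=0$ dropped. The case of a vector bundle $\G$ is \cite[Theorem 1.3]{NR}. Nollet and Rao use it to smooth all integral surfaces in certain even linkage classes on $\P^4$ \cite[Theorem 4.5]{NR}. We deduce Theorems \ref{first} and \ref{second} from Theorem \ref{main}, which allows such a failure of global generation on any smooth threefold or fourfold.

\subsection{Comparison with earlier work}
The only earlier proof known to us is that of \cite{NR}. It divides $\F$ by one piece of $\E$ at a time, with one induction on the filtration and another on the line bundle summands. Each intermediate quotient must be shown to be reflexive and CD2, with generically reduced singular curves that avoid the curves already present. The proof also uses the known smoothing theorem for vector bundles, a separate computation in rank two, and the Hilbert scheme to pass from one map to the general map.

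We treat the whole map at once, so that there are no intermediate quotients and no induction. If a presentation matrix $M$ of $\cok\phi$ drops rank by at most one, then singular points of $Y$ come from singular points of the single hypersurface $\lambda Mv=0$, where $\lambda$ is a variable row and $v$ is a variable column. Where $\F$ is locally free, these hypersurfaces form a linear system, and Bertini's theorem confines their singularities to the base points. Each remaining way for $\phi$ to fail imposes more linear conditions than it has parameters. Besides basic commutative algebra and dimension theory, we use two facts.
\begin{enumerate}
\item[(A)] In characteristic zero, the general member of a finite dimensional linear system on a smooth variety is smooth away from the base points \cite[III, 10.9 and 10.9.2]{AG}.
\item[(B)] A reflexive sheaf on a smooth variety is locally free outside a closed set of codimension at least three \cite[Corollary 1.4]{SRS}.
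\end{enumerate}

The tools themselves are classical. Passing to $\lambda Mv$ is a form of the Cayley trick, and our critical triples imitate the definition of a degenerate multidimensional matrix \cite[Chapter 14]{GKZ}. Counting conditions on differentials at base points is the method of Kleiman and Altman \cite{KA}; see also Diaz and Harbater \cite{DH}. The use of a first order term along the curve where generation fails goes back to Horrocks and Mumford \cite[Theorem 5.1]{HM}, and it appears again in \cite[Lemma 3.3]{NR}.

Section 2 contains two local lemmas. In Section 3 we state and prove Theorem \ref{main}, and in Section 4 we deduce Theorems \ref{first} and \ref{second}.

\section{Reflexive sheaves and critical triples}

We show that a CD2 sheaf locally has at most one relation, and we put the Jacobian criterion into a form suited to counting. Points are closed points. We write $\F(p)=\F_p/\m_p\F_p$ for the fibre of a sheaf, $\phi(p)$ for the map induced on fibres, and $d_pg\in\m_p/\m_p^2$ for the differential of a function.

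The first lemma is contained in \cite[Proposition 2.3 and Remark 2.9]{NR}. Unique factorization gives a quick proof.

\begin{lem}\label{relation}
Let $\F$ be a CD2 sheaf of rank $r$ with a locally split filtration. Near any $p\in\sing\F$ there is an exact sequence
\[
0\to\O\stackrel{u}{\to}P_1\oplus\dots\oplus P_n\to\F\to0
\]
in which the $P_i$ are free of total rank $r+1$, each $P_1\oplus\dots\oplus P_j$ maps onto $\F_j$, and $u$ lies in a single summand $P_s$. The entries of $u$ generate the ideal of $\sing\F$.
\end{lem}

\begin{proof}
It suffices to work over $\O_p$. Split the filtration as $\F_p=R_1\oplus\dots\oplus R_n$ and choose minimal free covers $P_i\to R_i$. Their sum is a minimal free cover of $\F_p$, of some rank $m>r$. All relations have entries in $\m_p$, so the ideal of $\sing\F$ lies in $\m_p^{m-r}$. By the CD2 condition it does not lie in $\m_p^2$, and therefore $m=r+1$.

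The module $K$ of relations thus has rank one. It is the direct sum of the torsion free modules $\Ker(P_i\to R_i)$, so it lies in one $P_s$. Divide a nonzero element of $K$ by the greatest common divisor of its entries. The result $u$ belongs to $K$ because $\F_p$ is torsion free, and it generates $K$ because its entries have no common factor. The last assertion is the definition of $\sing\F$.
\end{proof}

\begin{defn}
Let $M$ be an $(m+1)\times m$ matrix of regular functions on an open set $U\subset X$. A \emph{critical triple} of $M$ consists of a point $p\in U$, a nonzero column $v\in k^m$ and a nonzero row $\lambda\in k^{m+1}$ such that
\[
M(p)v=0,\qquad \lambda M(p)=0,\qquad d_p(\lambda Mv)=0 .
\]
\end{defn}

We take $v$ and $\lambda$ up to scalars. The critical triples are then the singular points of the hypersurface $\lambda Mv=0$ in $U\times\P^{m-1}\times\P^m$.

\begin{lem}\label{jacobian}
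Suppose that $\dim\Ker M(p)\leq1$ and that $M$ has no critical triple over $p$. Then near $p$ the map $M:\O^m\to\O^{m+1}$ is injective, and its cokernel is isomorphic to $\O$ or to the ideal of a smooth subvariety of codimension two.
\end{lem}

\begin{proof}
Let $A,B$ be invertible matrices over $\O_p$. By the product rule, $(p,v,\lambda)$ is critical for $AMB$ exactly when $(p,B(p)v,\lambda A(p))$ is critical for $M$. Since $\rk M(p)\geq m-1$, we may therefore assume that $M$ is the direct sum of an identity matrix and a column $(g,h)^T$. If $g$ or $h$ is a unit, the cokernel is $\O$. Otherwise the absence of critical triples says that $d_pg$ and $d_ph$ are linearly independent. Then $g,h$ define a smooth subvariety of codimension two, and the Koszul complex identifies the cokernel with its ideal.
\end{proof}

\begin{rmk}\label{local}
If $\phi$ is injective and $\cok\phi$ has this form near every point, then $\phi$ degenerates smoothly. Indeed, $\L=(\cok\phi)^{\vee\vee}$ is then a line bundle, and $\cok\phi\to\L$ is locally the inclusion of the ideal in $\O$. To show that a general map degenerates smoothly, we may thus work separately on the members of a finite open cover of $X$.
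\end{rmk}

\section{Filtered maps and dimension counts}

We record the failure of global generation by a subsheaf $\F'\subset\F$. In Theorem \ref{first} it will be $\F$ itself, and in Theorem \ref{second} it will come from the subsheaf of $\G$ generated by $W$.

\begin{hypothesis}\label{setup}
The smooth variety $X$ has dimension $3$ or $4$, and the following hold.
\begin{enumerate}
\item[(a)] $\E$ is a vector bundle of rank $r-1$, $\F$ is a reflexive CD2 sheaf of rank $r$, and $S=\sing\F$ is generically reduced along its curve components.
\item[(b)] $\E$ and $\F$ have locally split filtrations with $\alpha_i\geq2$ for $0<i<n$.
\item[(c)] $\F'\subset\F$ is a coherent subsheaf such that, with $\F'_i=\F_i\cap\F'$, each $\F_i/\F_i'$ is locally generated by one element. The support $C$ of $\F/\F'$ misses $S$. Outside a finite set $\Delta\subset C$, the sheaf $\F/\F'$ is zero or a line bundle on a smooth curve.
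\end{enumerate}
\end{hypothesis}

Let $\B'\subset\sHom(\E,\F)$ be the sheaf of maps taking each $\E_i$ into $\F'_i$.

\begin{thm}\label{main}
Assume Hypothesis \ref{setup}. Let $V\subset\Hom(\E,\F)$ be a finite dimensional space such that the subsheaf of $\sHom(\E,\F)$ generated by $V$ contains $\B'$. Then the general $\phi\in V$ degenerates smoothly.
\end{thm}

All of our counts rest on one observation. If $I\subset T\times V$ is constructible and every fibre $I_t$ is a linear subspace of codimension greater than $\dim T$, then $\dim I<\dim V$, so the general $\phi$ lies in no $I_t$. We call $\dim T$ the number of \emph{parameters} and the codimension of $I_t$ the number of \emph{conditions}.

Put $e_i=\rk\E_i$ and $f_i=\rk\F_i$, so that
\begin{equation}\label{ranks}
f_0=e_0=0,\qquad f_i\geq e_i+2\quad(0<i<n),\qquad f_n=e_n+1=r .
\end{equation}
At a point $p$, the fibres $E_i=\E_i(p)$ and $F_i=\F_i(p)$ filter $E=\E(p)$ and $F=\F(p)$, because the filtrations split locally. Let $F'_i\subset F_i$ be the image of $\F'_{i,p}$. By Hypothesis \ref{setup}(c),
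\begin{equation}\label{dims}
F_i'=F_i\text{ and }\dim F'_i\geq f_i\ \text{ if }p\notin C,\qquad \dim F'_i\geq f_i-1\ \text{ if }p\in C .
\end{equation}
The \emph{level} of a nonzero $v\in E$ is the least $i$ with $v\in E_i$, so that $0<i\leq n$. The \emph{level} of a nonzero $\lambda\in F^*$ is the greatest $j$ with $\lambda(F_j)=0$, so that $0\leq j<n$. A basis of $E$ is \emph{adapted} if it contains a basis of every $E_i$. Any nonzero vector belongs to an adapted basis.

\begin{lem}\label{columns}
Let $V$ be as in Theorem \ref{main} and let $p\in X$.
\begin{enumerate}
\item[(a)] Given an adapted basis of $E$, there is $\phi\in V$ such that $\phi(p)$ sends each basis vector to any prescribed element of $F'_i$, where $i$ is its level. In particular, if $v$ has level $i$, then $\phi(p)v=0$ imposes at least $\dim F'_i$ conditions.
\item[(b)] If $p\notin C$ and $\lambda$ has level $j$, then $\lambda\phi(p)=0$ imposes at least $r-1-e_j$ conditions. If moreover $v$ has level $i\leq j$, then $\phi(p)v=0$ and $\lambda\phi(p)=0$ together impose at least $f_i+(r-1-e_j)$ conditions.
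\end{enumerate}
\end{lem}

\begin{proof}
(a) Lift the basis to a basis of $\E_p$ that contains a basis of every $\E_{i,p}$. An element $\psi\in\B'_p$ is given by sending each lifted vector of level $i$ to an arbitrary element of $\F'_{i,p}$. Write $\psi=\sum g_t\phi_t$ with $g_t\in\O_p$ and $\phi_t\in V$. Then $\phi=\sum g_t(p)\phi_t\in V$ satisfies $\phi(p)=\psi(p)$.

(b) An adapted basis has $r-1-e_j$ vectors $w$ of level greater than $j$. Since $\lambda(F_l)\neq0$ for $l>j$, part (a) lets us prescribe the numbers $\lambda\phi(p)w$ freely. If the basis contains $v$, then $v$ is not among these $w$, so we can prescribe $\phi(p)v\in F_i$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\dim C\leq1$ by hypothesis and $\dim S\leq\dim X-3\leq1$ by (B). By Remark \ref{local}, it suffices to verify the two hypotheses of Lemma \ref{jacobian} for local presentations of $\cok\phi$.

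\medskip
\noindent\emph{Step 1: Kernels.}
The vectors $v$ of level $i$ in a fibre $E$ depend, up to scalars, on at most $e_i-1$ parameters. In a two dimensional subspace of $E$, choose a nonzero $v$ of least level $i$ and an independent $w$, of level $j\geq i$. Then $v,w$ belong to an adapted basis. The subspace is determined by a point of the projective space of $E_i$ and a point of that of $E_j/kv$, hence by at most $(e_i-1)+(e_j-2)$ parameters. Letting $p$ vary, we obtain the following bounds from Lemma \ref{columns}(a) and \eqref{dims}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
\text{equations}&\text{range}&\text{parameters}\leq&\text{conditions}\geq\\ \hline
\phi(p)v=\phi(p)w=0&p\notin C&4+(e_i+e_j-3)&f_i+f_j\\
\phi(p)v=\phi(p)w=0&p\in C&1+(e_i+e_j-3)&f_i+f_j-2\\
\phi(p)v=0&p\in S&1+(e_i-1)&f_i\\
\phi(p)v=0&p\in\Delta&e_i-1&f_i-1\\
\phi(p)v=0&p\in C,\ i<n&1+(e_i-1)&f_i-1
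\end{array}
\]
By \eqref{ranks}, the conditions outnumber the parameters in every row. So for general $\phi$ the kernel of $\phi(p)$ has dimension at most one for all $p$, is zero for $p\in S\cup\Delta$, and meets $E_{n-1}$ trivially for $p\in C$.

\medskip
\noindent\emph{Step 2: Critical triples away from $S$.}
On an open set $U$ where $\E$ and $\F$ are free, $\phi$ is an $r\times(r-1)$ matrix. The hypersurfaces $\lambda\phi v=0$ with $\phi\in V$ form a linear system on $U\times\P^{r-2}\times\P^{r-1}$. By (A), every critical triple of a general $\phi$ is a base point. So consider a base point $(p,v,\lambda)$, and let $i$ be the level of $v$. Lemma \ref{columns}(a) gives $\lambda(F'_i)=0$.

Suppose that $p\notin C$. Then the level $j$ of $\lambda$ satisfies $0<i\leq j<n$. Such triples depend on at most
\[
4+(e_i-1)+(r-f_j-1)
\]
parameters, and being critical imposes at least $f_i+(r-1-e_j)$ conditions by Lemma \ref{columns}(b). The second number exceeds the first by $\alpha_i+\alpha_j-3\geq1$, so none of these triples is critical for a general $\phi$.

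Suppose that $p\in C$. By Step 1 we need only consider $p\notin\Delta$ and $i=n$. Then $\lambda$ is the equation of the hyperplane $F'_n\subset F$, so these triples depend on at most $1+(r-2)=r-1$ parameters. It is therefore enough to show that the linear map
\[
\rho(\phi)=\bigl(\phi(p)v,\ d_p(\lambda\phi v)\bigr)\in F\oplus\m_p/\m_p^2
\]
has rank at least $r$ on $V$. Its first component has rank at least $r-1$ by Lemma \ref{columns}(a), so we need one nonzero value with first component zero. For $\phi\in V$ the function $\lambda\phi v$ vanishes at $p$, whence $\rho(g\phi)=g(p)\rho(\phi)$ for all $g\in\O_p$. Thus $\rho(V)\supset\rho(\B'_p)$. Since $p\notin\Delta$, some $x\in\m_p\setminus\m_p^2$ annihilates $(\F/\F')_p$. Since $v\notin E_{n-1}$, some $\psi:\E_p\to\F_p$ vanishes on $\E_{n-1,p}$ and has $\lambda\psi(p)v=1$. Then $x\psi\in\B'_p$, and $\rho(x\psi)=(0,d_px)$ is the value required.

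\medskip
\noindent\emph{Step 3: Critical triples over $S$.}
Work on an affine neighbourhood of a point of $S$ that misses $C$, on which $\E$ is free and Lemma \ref{relation} applies. Lift $\phi$ to $\tilde\phi:\E\to\O^{r+1}$. The matrix $M=[u,\tilde\phi]$ presents $\cok\phi$, and $\phi$ is injective wherever $M$ is. For $p\in S$ we have $u(p)=0$, $F=k^{r+1}$ and $M(p)=[0,\phi(p)]$. For general $\phi$, Step 1 shows that $\Ker M(p)$ is spanned by the first basis vector. A critical triple over $p$ is then given by a nonzero $\lambda\in F^*$ with
\[
d_p(\lambda u)=0,\qquad\lambda\phi(p)=0 .
\]
If $\lambda$ has level $j$, the second equation imposes at least $r-1-e_j$ conditions by Lemma \ref{columns}(b). The first equation does not involve $\phi$. It remains to check that its solutions $(p,\lambda)$ of level $j$ depend on at most $r-2-e_j$ parameters. Recall that $u$ lies in the summand $P_s$.

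If $j\geq s$, then $\dim F_j=f_j+1$ and $0<j<n$. The equation $\lambda(F_j)=0$ alone leaves at most $1+(r-f_j-1)\leq r-2-e_j$ parameters.

If $j<s$, then $\dim F_j=f_j$, and the equations $\lambda(F_j)=0$ and $d_p(\lambda u)=0$ involve disjoint sets of coordinates of $\lambda$. The entries of $u$ generate the ideal of $S$, so the latter system has rank $c(p)=\dim X-\dim T_pS$. For fixed $p$ this leaves at most $r-f_j-c(p)$ parameters. Now $c(p)\geq2$ everywhere by the CD2 condition. Also $c(p)=3$ outside a finite set, because $S$ is either finite or, apart from finitely many points, a smooth curve in a fourfold. In total there are at most $r-2-f_j\leq r-2-e_j$ parameters.

\medskip
For general $\phi$, Lemma \ref{jacobian} now applies to the matrix $\phi$ at every point outside $S$ and to the matrix $[u,\tilde\phi]$ at every point of $S$. This proves the theorem.
\end{proof}

\section{Applications to smoothing}

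We recover the two theorems of Nollet and Rao by choosing $\F'$. We then give an example and explain the restriction on the characteristic.

\begin{proof}[Proof of Theorem \ref{first}]
Apply Theorem \ref{main} with $\F'=\F$, so that $C=\emptyset$ and $\B'=\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $\G'\subset\G$ be the subsheaf generated by $W$, and put $\F'=\G'\oplus\bigoplus_j\O(-b_j)$. Then $\sing\F=\sing\G$ and each $\F_i/\F'_i$ is $0$ or $\Q$, so Hypothesis \ref{setup} holds. By the definition of the canonical filtration,
\[
\B'=\bigoplus_{t=1}^{r-1}\bigl(\F^{\leq a_t}\cap\F'\bigr)(a_t).
\]
This is a direct sum of sheaves $\O(a_t-b_j)$ with $a_t\geq b_j$ and $\G'(a_t)$ with $a_t\geq0$, all of which are globally generated. Hence Theorem \ref{main} applies with $V=\Hom(\E,\F)$.
\end{proof}

\begin{ex}
Let $\G$ be the Horrocks--Mumford bundle on $\P^4$, with $c_1=5$, and let $W=H^0(\G)$. Here $\Q$ is a line bundle on $25$ disjoint lines (see the proof of \cite[Theorem 5.1]{HM}, or \cite[Example 4.9]{NR}). For
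\[
\E=\O\oplus\O(-2)^2,\qquad\F=\O(1)\oplus\G\oplus\O(-1),
\]
the canonical filtration has $n=2$, $\E_1=\O$ and $\F_1=\O(1)\oplus\G$. Thus $\alpha_1=2$ and the general map degenerates smoothly. Now let $\pi:X\to\P^4$ be a finite map from a smooth fourfold that is \'etale over the generic point of each of the $25$ lines. Then $\pi^*\Q$ is locally generated by one element, and outside a finite set it is a line bundle on a smooth curve. The proof of Theorem \ref{second} carries over to $X$ and shows that the general map $\pi^*\E\to\pi^*\F$ degenerates smoothly as well.
\end{ex}

\begin{rmk}
Characteristic zero enters our proof only through (A), and it enters \cite{NR} through generic smoothness. It cannot be removed from either theorem. In characteristic $\ell>0$, let $\F$ be the cokernel of $(x_0^\ell,\dots,x_d^\ell)^T:\O(-\ell)\to\O^{d+1}$ on $\P^d$. This is a globally generated bundle of rank $d$ with $H^0(\F)=k^{d+1}$ and $H^0(\F(-1))=0$. The general map $\O^{d-1}\to\F$ drops rank along the scheme defined by the $\ell$th powers of two independent linear forms, which is nowhere reduced.
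\end{rmk}

\end{document}
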